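\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sW}{\mathcal W}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sI}{\mathcal I}
\newcommand{\hol}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Spec}{Spec}

\title[Limits of hypersurface embeddings]{Limits of hypersurface embeddings: a short proof of the theorem of Catanese and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
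Catanese and Lee showed that a generically finite map from a canonically polarized manifold which deforms to a hypersurface embedding is an iterated univariate covering of a smooth hypersurface. We derive their structure theorem from one elementary lemma of commutative algebra, and we also prove its converse part.

Two clauses of the original statement are false without a further hypothesis. We give counterexamples and prove corrected forms, which cover projective spaces and Abelian varieties.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Sernesi \cite{Se}, a smooth hypersurface of $\PP^{n+1}$, $n\ge2$, other than a quartic surface, stays a hypersurface under small deformations. A smooth limit of hypersurfaces, on the other hand, need not be one. The basic example goes back to Mori \cite[Example 4.3]{Mo}.

\begin{example}
Let $\sigma(z)$ be a form of degree $d$, and let $Q(w,z)$ be monic of degree $m$ in $w$, and homogeneous when $w$ has weight $d$. In $\PP(1,\dots,1,d)$ consider
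\[ \sigma(z)=tw,\qquad Q(w,z)=0. \]
The fibre over $t\neq0$ is the hypersurface $Q(\sigma/t,z)=0$ of $\PP^{n+1}$. The fibre over $t=0$ is an $m$-sheeted covering of $X=\{\sigma=0\}$.
\end{example}

Catanese and Lee \cite[Theorem 2.4]{CL} discovered that, in any ambient manifold, iterating this construction accounts for all the generically finite morphisms $W_0\to X$ which are limits of hypersurface embeddings, provided $K_{W_0}$ is ample. In \cite{CL2} they applied this to the moduli of hypersurfaces in Abelian varieties.

Their proof, the only one known to us, first shows that $X$ is normal, by means of Puiseux expansions, iterated torus knots and linking numbers. It then blows up the image of the family repeatedly, controls the process through the branches and the resolution of a transversal plane curve, and identifies the result by a normality criterion.

We use the same blow-ups, but need none of these tools. The point is that the map is finite, so that $w=\sigma/t$ is integral over the ambient space. Integrality makes the new equation monic in $w$. This equation is a power of an irreducible polynomial, and in characteristic zero the root of a monic polynomial can be extracted without leaving the ring of coefficients, normal or not. The process stops by the ascending chain condition.

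The substitutions $Q_j=tw_j$, the use of the canonical divisor to get finiteness, and the equations for the converse, with their Tschirnhausen form, are taken from \cite{CL}. The affine blow-ups below are N\'eron's dilatations \cite[\S3.2]{BLR}; Waterhouse and Weisfeiler \cite{WW} iterated them in the same way to factor maps of group schemes. The extraction of roots is the device behind the approximate roots of Abhyankar and Moh \cite{AM}, and the $Q_j$ are analogues of MacLane's key polynomials \cite{ML}.

We prove every assertion of \cite[Theorem 2.4]{CL} under its original hypotheses, except for two which are false as printed. (Wording and numbering refer to the arXiv version.)
\begin{itemize}
\item In (A2) the covering is claimed to be always \emph{normally induced}, that is, to have equations which extend from $X$ to the ambient manifold. Example~\ref{counter} disproves this. The argument in \cite{CL} treats Taylor coefficients in $t$ as global sections, which is legitimate when the ambient family and its line bundle are constant. We prove the claim under the weaker condition (E) below.
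\item In (B1) the bundle $\hol(X)$ is claimed to extend to every deformation of the ambient manifold. Example~\ref{quartic} disproves this. The hypothesis of (B1) already refers to such an extension, and we make it part of the data.
\end{itemize}

Section 2 contains the statement, Section 3 the proof, and Section 4 the applications and the counterexamples. The ground field is $\CC$, and varieties are irreducible.

\section{Statement of the main theorem}

We begin with the terminology of \cite{CL}.

\begin{definition}
i) A {\bf univariate covering} of a scheme is a hypersurface in the total space of a line bundle over it, defined by a monic polynomial in the fibre coordinate.

ii) Let $X=\{\sigma=0\}$ be a hypersurface in a projective manifold $Z_0$, and let $1=m_0\,|\,m_1\,|\cdots|\,m_{k+1}$. An {\bf iterated univariate covering of normal type} is a tower
\[ W_0=X_{k+1}\to X_k\to\dots\to X_0=X \]
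in which $X_{j+1}\to X_j$ is a univariate covering of degree $d_j:=m_{j+1}/m_j\ge1$, lying in the pull back of $\hol_X(m_jX)$. It is {\bf smooth} if all the $X_j$ are smooth. Writing $w_j$ for the fibre coordinates, $W_0$ is the complete intersection cut out in $\bigoplus_{j=0}^k\hol_{Z_0}(m_jX)$ by the successive equations
\begin{equation}\label{ci}
\sigma=0,\quad Q_1(w_0)=0,\quad\dots,\quad Q_{k+1}(w_0,\dots,w_k)=0,
\end{equation}
where the coefficients of the $Q_j$ are sections of bundles $\hol_X(iX)$.

iii) The covering is {\bf normally induced} if it has such equations whose coefficients are all restrictions of sections of the bundles $\hol_{Z_0}(iX)$.
\end{definition}

\begin{remark}\label{form}
Give $w_l$ the weight $m_l$. The monomials $w_0^{i_0}\cdots w_{j-1}^{i_{j-1}}$ with $i_l<d_l$ form a local basis of $\hol_{X_j}$ over $\hol_X$, and have weight at most $m_j-1$. After division by the earlier equations, which preserves property iii), we therefore have
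\[ Q_{j+1}=w_j^{d_j}+\sum_I a_Iw^I,\qquad a_I\in H^0\big(X,\hol_X((m_{j+1}-|I|)X)\big), \]
where each $w^I$ has weight $|I|<m_{j+1}$. By translating the $w_j$ we can also reach {\bf Tschirnhausen form}, in which $Q_{j+1}$ has no term of degree $d_j-1$ in $w_j$. Then $m_{j+1}-|I|\ge 2m_j-(m_j-1)\ge2$ for all $I$.
\end{remark}

\begin{definition}
Let $(T,0)$ be a germ of smooth curve with coordinate $t$. A {\bf 1-parameter deformation to hypersurface embedding} is a $T$-morphism $\Phi:\sW\to\sZ$ between smooth projective families of varieties, of dimensions $n$ and $n+1$, such that
\begin{enumerate}
\item $\Phi_t:W_t\to Z_t$ is an embedding for $t\ne0$;
\item $\Phi_0$ is generically finite, of degree $m$, onto a reduced hypersurface $X=\{\sigma=0\}\subset Z_0$.
\end{enumerate}
The divisor $\Sigma:=\Phi(\sW)$ then cuts out $mX$ on $Z_0$.
\end{definition}

\begin{theorem}\label{MT}
{\rm(A)} Let $\Phi$ be a 1-parameter deformation to hypersurface embedding. Assume that $K_{W_0}$ is ample, or merely that $\Phi_0$ is finite.

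{\rm(A1)} The hypersurface $X$ is smooth.

{\rm(A2)} There is a line bundle $\sL$ on $\sZ$ with $\sL|_{Z_0}=\hol_{Z_0}(X)$ and $\sL^m=\hol_\sZ(\Sigma)$. The map $\Phi_0$ is a smooth iterated univariate covering of normal type with $m_{k+1}=m$. Thus, setting $\sL_j:=\sL^{m_j}$, the variety $W_0$ is the complete intersection \eqref{ci} in $(\sL_0\oplus\dots\oplus\sL_k)|_{Z_0}$. The covering is normally induced if
\begin{equation}\tag{E}
H^0(\sZ,\sL^i)\to H^0(Z_0,\hol_{Z_0}(iX))\ \text{ is surjective for all } i\ge1.
\end{equation}

{\rm(A3)} The map $\sW\to\Sigma$ is a composition of finitely many blow-ups. In local coordinates $(z,t)$ on $\sZ$, the equations of $\sW$ have the standard form
\begin{equation}\label{standard}
\begin{cases}
\sigma(z)=tw_0,\\
Q_j(w_0,\dots,w_{j-1},z)=tw_j\qquad(1\le j\le k),\\
Q_{k+1}(w_0,\dots,w_k,z,t)=0.
\end{cases}
\end{equation}

{\rm(B)} Conversely, let $\phi_0:W_0\to X\subset Z_0$ be a smooth iterated univariate covering of normal type.

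{\rm(B1)} Let $\sZ\to T$ be a smooth projective deformation of $Z_0$, and $\sL$ an extension of $\hol_{Z_0}(X)$ to $\sZ$; one exists as soon as a positive power of $\hol_{Z_0}(X)$ extends. Suppose that $H^0(\sZ,\sL^i)$ surjects onto $H^0(Z_0,\hol_{Z_0}(iX))$ and onto $H^0(X,\hol_X(iX))$ for all $i\ge2$. Then $\phi_0$ deforms to a hypersurface embedding in $\sZ$.

{\rm(B2)} If $\phi_0$ is normally induced, it deforms to a hypersurface embedding in $Z_0\times T$.
\end{theorem}

\section{Auxiliary results and proof of the main theorem}

We use relative GAGA \cite[Chapter VIII]{Ha}: coherent sheaves on a projective scheme over $\CC\{t\}$ are equivalent to coherent analytic sheaves defined near its central fibre. Accordingly we regard $\sW$ and $\sZ$ as projective schemes over $\CC\{t\}$, and $\Phi$ as a morphism which is a closed embedding once $t$ is inverted.

The following lemma is the inductive step, and the heart of the proof.

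\begin{lemma}\label{key}
Let $S\to A$ be a finite homomorphism of Noetherian domains over $\CC[t]$, in both of which $t$ is a nonzero prime element. Suppose that $s,F\in S$ and $r\ge1$ satisfy
\begin{equation}\label{star}
\begin{gathered}
\ker(S\to A)=(F),\qquad \ker(S\to A/tA)=(t,s),\\
F\equiv s^r\not\equiv0 \pmod t.
\end{gathered}
\end{equation}
Put $C:=S/(t,s)$, $w:=s/t$, $S':=S[w]\subset S[1/t]$ and $F':=F/t^r$. Then:
\begin{enumerate}
\item $S'$ is defined over $S$ by the single relation $tw=s$, so that $S'/tS'$ is the polynomial ring $C[w]$ over the domain $C$; and $S\to A$ extends to a finite homomorphism $S'\to A$;
\item $F'$ lies in $S'$, and its class $P\in C[w]$ is monic of degree $r$;
\item $P=Q^e$ for a monic $Q\in C[w]$ such that, for any lift $s'\in S'$ of $Q$, conditions \eqref{star} hold for $(S',s',F',e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $t,s$ is regular. Hence adjoining a variable $w$ with the relation $tw=s$ creates no $t$-torsion, and yields $S'$. The ring $C$ is a subring of the domain $A/tA$. The image of $s$ lies in $tA$, which gives the extension.

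(2) The image of $w$ in $A$ is integral over $S$. Clearing denominators in an integral equation, we get
\[ s^N+b_1s^{N-1}t+\dots+b_Nt^N\in(F),\qquad b_i\in S. \]
The graded ring of $S$ with respect to the ideal $(t,s)$ is the polynomial ring $C[\bar t,\bar s]$ \cite[Theorem 16.2]{Ma}, a domain. So the initial form of $F$, of degree $\rho$ say, divides a form of degree $N$ in which $\bar s^N$ has coefficient $1$. It follows that
\[ F=\sum_{i=0}^{\rho}a_is^it^{\rho-i},\qquad a_i\in S,\quad a_\rho\notin(t,s). \]
In the domain $S/tS$ this reads $s^r=a_\rho s^\rho$, where $s$ is a nonzero nonunit which does not divide $a_\rho$. Hence $\rho=r$ and $a_r\equiv1\pmod t$. Since $F'=\sum a_iw^i$, this proves (2).

(3) If $g\in S'$ maps to zero in $A$, then $F'$ divides $t^ag$ for some $a$. As $t$ is prime in $S'$ and does not divide $F'$, it follows that $F'$ divides $g$. Thus $\ker(S'\to A)=(F')$.

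By lying over for the finite extension $S'/(F')\subset A$, the map $\Spec A/tA\to\Spec C[w]/(P)$ is surjective. So $\mathfrak p:=\ker(C[w]\to A/tA)$ is the only minimal prime over $P$. Localizing to the fraction field $\KK$ of $C$, we find that $P=Q^e$ with $Q\in\KK[w]$ monic and irreducible, and that $\mathfrak p=Q\,\KK[w]\cap C[w]$.

Write $Q=w^d+c_1w^{d-1}+\dots+c_d$. The coefficient of $w^{r-i}$ in $Q^e$ is $ec_i$ plus a polynomial over $\mathbb Z$ in $c_1,\dots,c_{i-1}$. By induction on $i$,
\begin{equation}\label{root}
\text{each $c_i$ is a polynomial over $\mathbb Q$ in the coefficients of $P$.}
\end{equation}
Hence $Q\in C[w]$, and division by the monic polynomial $Q$ gives $\mathfrak p=Q\,C[w]$. This means that $\ker(S'\to A/tA)=(t,s')$. Finally $F'\equiv (s')^e\not\equiv0\pmod t$.
\end{proof}

The other two lemmas concern only the ambient family. The second is needed only because (B1) makes no assumption for $i=1$.

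\begin{lemma}\label{bundle}
If $\sM$ is a line bundle on $\sZ$ with $\sM|_{Z_0}\cong\hol_{Z_0}(mX)$, $m\geq 1$, then $\sM\cong\sL^m$ for some extension $\sL$ of $\hol_{Z_0}(X)$.
\end{lemma}

\begin{proof}
Let $g_{\alpha\beta}$ be transition functions of $\hol_{Z_0}(X)$. In suitable local frames, those of $\sM$ restrict to $g_{\alpha\beta}^m$ on $Z_0$. Near $Z_0$ they have unique holomorphic $m$-th roots restricting to $g_{\alpha\beta}$, and by uniqueness these roots form a cocycle.
\end{proof}

\begin{lemma}\label{sigma}
Under the hypotheses of {\rm(B1)}, $\sigma$ extends to a section of $\sL$.
\end{lemma}

\begin{proof}
Let $s$ be an extension of $\sigma$ modulo $t^\nu$, with local lifts $s_\alpha$. The obstruction to extending $s$ modulo $t^{\nu+1}$ is the class $\theta\in H^1(\hol_{Z_0}(X))$ of the cocycle $(s_\alpha-s_\beta)/t^\nu$. The obstruction for $s^2$ is then $2\sigma\theta$.

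All sections of $\sL^2$ modulo $t$ extend to $\sZ$, hence by induction so do all sections modulo $t^\nu$. Thus $\sigma\theta=0$. But $\sigma:H^1(\hol_{Z_0}(X))\to H^1(\hol_{Z_0}(2X))$ is injective, because $H^0(\hol_{Z_0}(2X))\to H^0(\hol_X(2X))$ is surjective. So $\theta=0$. Therefore $\sigma$ extends formally, and by the theorem on formal functions it extends to $\sZ$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MT}.}

\smallskip
\emph{Step 1: $\Phi$ is finite.} By adjunction, the line bundles $\omega_{\sW/T}$ and $\Phi^*(\omega_{\sZ/T}(\Sigma))$ are isomorphic outside $W_0$. Since $W_0$ is a principal prime divisor, they are isomorphic. Hence
\begin{equation}\label{canonical}
K_{W_0}\sim\Phi_0^*(K_{Z_0}+mX).
\end{equation}
If $K_{W_0}$ is ample, $\Phi_0$ therefore contracts no curve. Under either hypothesis $\Phi$ is proper with finite fibres, hence finite.

\smallskip
\emph{Step 2: the tower.} Lemma~\ref{bundle} provides $\sL$. Let $F\in H^0(\sZ,\sL^m)$ be an equation of $\Sigma$, scaled so that $F|_{Z_0}=\sigma^m$. Cover $X$, and hence $\Sigma$, by finitely many affine open sets $U_\alpha=\Spec S$ of $\sZ$ which meet $X$ and trivialize $\sL$, with transition functions $g_{\alpha\beta}$. Write $\Phi^{-1}(U_\alpha)=\Spec A$. Since $Z_0$ and $W_0$ are integral, Lemma~\ref{key} applies, with $r=m$ and with $s$ any lift of $Q_0:=\sigma$.

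Iterating the lemma we obtain rings, all mapping to $A$,
\begin{equation}\label{rings}
S_0=S,\qquad S_{j+1}=S_j[w_j]/(tw_j-s_j),\qquad s_j\ \text{ a lift of }Q_j.
\end{equation}
The ring $S_{j+1}$ is generated over $S_j$ by $t^{-1}\ker(S_j\to A/tA)$, so it does not depend on any choice. Hence the $\Spec S_j$ glue to a scheme $\sY_j$, with a finite map $\sW\to\sY_j$. Denote by $Y_j$ its central fibre, and by $\Sigma_j\subset\sY_j$ and $X_j\subset Y_j$ the reduced images of $\sW$ and $W_0$. Over $U_\alpha$, the lemma says the following.
\begin{itemize}
\item $Y_{j+1}=X_j\times\mathbb A^1$, and $X_{j+1}$ is defined in it by $Q_{j+1}$, a monic polynomial in $w_j$. In particular $X_{j+1}\to X_j$ is finite and flat. Let $d_j$ be its degree, and put $m_j:=d_0\cdots d_{j-1}$.
\item $\Sigma_j$ is defined by the quotient $F_j$ of $F$ by a power of $t$, and $F_j$ restricts to $Q_j^{m/m_j}$ on $Y_j$. Explicitly, $F_{j+1}=F_j/t^{m/m_j}$.
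\end{itemize}

\smallskip
\emph{Step 3: termination, and {\rm(A1)}.} The images $B_j$ of the $S_j$ form an ascending chain in the finite $S$-module $A$. Choose $k\geq 0$ such that $B:=B_{k+1}=B_{k+2}$ over every $U_\alpha$. By \eqref{star},
\[ B\cap tA=(t,s_{k+1})B\subset tB_{k+2}=tB. \]
So $A/B$ has no $t$-torsion. On the other hand $(A/B)[1/t]=0$, since $\Phi$ is an embedding for $t\ne0$. Thus $B=A$. In other words $\sW\cong\Sigma_{k+1}$ and $W_0\cong X_{k+1}$, and so $m_{k+1}=m$.

Each map $W_0\to X_j$ is now flat and surjective. Regularity descends along flat local homomorphisms \cite[Theorem 23.7]{Ma}, so all the $X_j$ are smooth, including $X_0=X$.

\smallskip
\emph{Step 4: {\rm(A3)}.} Since $B_{j+1}=B_j[s_j/t]$, the scheme $\Sigma_{j+1}$ is a dense open subset of the blow-up of $\Sigma_j$ along $X_j=\{t=s_j=0\}$. It is finite over $\Sigma_j$, hence also closed. So it is the whole blow-up.

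By \eqref{rings}, the local equations of $\sW$ are $s_j=tw_j$ for $0\le j\le k$, and $F_{k+1}=0$. Replacing a lift $s_j$ by $s_j+tv$ amounts to the change of coordinate $w_j\mapsto w_j+v$. In holomorphic coordinates $(z,t)$ we may therefore choose successively $s_0=\sigma(z)$ and $s_j=Q_j(w_0,\dots,w_{j-1},z)$, independent of $t$. As $F_{k+1}$ is a lift of $Q_{k+1}$, we obtain \eqref{standard}.

\smallskip
\emph{Step 5: the covering is of normal type.} Suppose that $Q_{j,\alpha}=g_{\alpha\beta}^{m_j}Q_{j,\beta}$ on $Y_j$, as is the case for $j=0$. The lifts then satisfy the same relation modulo $t$, whence
\[ w_{j,\alpha}=g_{\alpha\beta}^{m_j}w_{j,\beta}+v_{\alpha\beta} \]
with $v_{\alpha\beta}$ regular on $\sY_j$ over $U_\alpha\cap U_\beta$. The monic equation of $X_{j+1}$ is unique, so $Q_{j+1,\alpha}=g_{\alpha\beta}^{m_jd_j}Q_{j+1,\beta}$, and the induction continues.

Choose the lifts $s_{j,\alpha}$ so that each $Q_{j+1,\alpha}$ is in Tschirnhausen form. Comparing the coefficients of $w_{j,\beta}^{d_j-1}$ then gives $v_{\alpha\beta}|_{X_j}=0$. So $Y_{j+1}$ is the total space of the pull back of $\hol_X(m_jX)$ to $X_j$, and $X_{j+1}$ is a univariate covering in it.

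\smallskip
\emph{Step 6: under {\rm(E)} the covering is normally induced.} Let $R:=\bigoplus_{i\ge0}H^0(\sZ,\sL^i)$, and choose a section $s_0$ of $\sL$ extending $\sigma$. A homogeneous element of $R$ which vanishes on $X$ restricts on $Z_0$ to a multiple of $\sigma$. By (E) it therefore lies in $(t,s_0)R$.

We rerun Step 2 with global lifts. Suppose that for $1\le l\le j$ we have lifted $Q_l$ to a polynomial $s_l$ in $w_0,\dots,w_{l-1}$ over $R$, homogeneous of total weight $m_l$ and monic of degree $d_{l-1}$ in $w_{l-1}$. Then the $w_l=s_l/t$, $0\le l\le j$, are global sections of $\sL^{m_l}$ on $\sY_{j+1}$. Let $R':=R[w_0,\dots,w_j]$ be the graded ring of sections which they generate.

We claim that a homogeneous $G\in R'$ which vanishes on $Y_{j+1}$ lies in $tR'$. Dividing by $s_j,\dots,s_1\in tR'$, we may assume that $G=\sum a_Iw^I$ with $a_I\in R$ and $i_l<d_l$ for $l<j$. On $Y_{j+1}$ these monomials are linearly independent over $\hol_X$. So each $a_I$ vanishes on $X$, and lies in $(t,s_0)R\subset tR'$, as claimed.

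Starting from $F\in R$ and applying the claim repeatedly, we get $F_{j+1}\in R'$. Hence the coefficients of $Q_{j+1}^{m/m_{j+1}}$, as a polynomial in $w_j$, are restrictions to $X_j$ of elements of $R[w_0,\dots,w_{j-1}]$. By \eqref{root} the same holds for $Q_{j+1}$, and this provides $s_{j+1}$. By induction all the coefficients of all the $Q_j$ extend to $\sZ$, and in particular to $Z_0$. This completes the proof of (A).

\smallskip
\emph{Step 7: the converse.} Write the $Q_j$ as in Remark~\ref{form}. In case (B1), the assertion on the existence of $\sL$ is Lemma~\ref{bundle}. Take the Tschirnhausen form; then the $a_I$ extend to $\sZ$ by hypothesis, and $\sigma$ extends by Lemma~\ref{sigma}. In case (B2), extend the $a_I$ to $Z_0$ and pull everything back to $\sZ=Z_0\times T$. In both cases, denoting the extensions by a tilde, define $\sW\subset\bigoplus_{j=0}^k\sL^{m_j}$ by
\[ \tilde\sigma=tw_0,\qquad \tilde Q_j=tw_j\quad(1\le j\le k),\qquad \tilde Q_{k+1}=0. \]

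Over an affine open set of $\sZ$ trivializing $\sL$, filter the coordinate ring of $\sW$ by the weight in $w$. In the associated graded ring we have $w_k^{d_k}=0$, and $w_j^{d_j}=tw_{j+1}$ for $j<k$, so all the $w_j$ are nilpotent there. Hence $\sW$ is finite over $\sZ$, and thus projective over $T$.

The central fibre is $W_0$, which is smooth and has codimension $k+2$, the number of equations. By the Jacobian criterion $\sW\to T$ is smooth along $W_0$, hence everywhere by properness. For $t\ne0$ the equations express $w_0,\dots,w_k$ successively as sections on $Z_t$, so $W_t\to Z_t$ is an embedding. \qed

\section{Applications and counterexamples}

\subsection{Projective spaces and Abelian varieties}
In the two cases for which the theorem is used in \cite{CL,CL2}, part (A) holds exactly as stated there.

\begin{corollary}
In Theorem~\ref{MT}{\rm(A)}, the covering is normally induced if $H^1(\hol_{Z_0}(iX))=0$ for all $i\ge1$. This is the case if $Z_0=\PP^{n+1}$, or if $Z_0$ is an Abelian variety and $K_{W_0}$ is ample.
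\end{corollary}

\begin{proof}
The vanishing implies (E) by cohomology and base change, and it is clear for $\PP^{n+1}$. In the Abelian case \eqref{canonical} gives $X^{n+1}>0$. So the effective divisor $X$ is ample, and the vanishing follows.
\end{proof}

\subsection{Deformations inside a fixed manifold}

\begin{corollary}\label{regular}
Suppose that $H^1(\hol_{Z_0})=0$. A finite morphism from a projective manifold $W_0$ onto a hypersurface of $Z_0$ deforms to a hypersurface embedding in $Z_0\times T$ if and only if it is a normally induced smooth iterated univariate covering.
\end{corollary}

\begin{proof}
Every line bundle on $Z_0\times T$ is a pull back from $Z_0$, so (E) holds. Apply (A2) and (B2).
\end{proof}

\subsection{Two counterexamples}
The first shows that (E) cannot be omitted from (A2), even when $\sZ$ is a product and $K_{W_0}$ is ample.

\begin{example}\label{counter}
Let $\Gamma$ be the genus $2$ curve $y^2=x+x^6$, let $K$ be the polar divisor of $x$, and let $o=(0,0)$. Then $\operatorname{div}(x)=2o-K$, and
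\[ H^0(2K)=\langle1,x,x^2\rangle,\qquad H^0(3K)=\langle1,x,x^2,x^3,y\rangle. \]
Let $\xi(t)$ be the solution of $\xi=t^4(1+\xi^5)$ with $\xi(0)=0$. The point $q_t=(\xi,\xi/t^2)$ lies on $\Gamma$, and $q_0=o$. The line bundle $\sM=\hol(3K-o-q_t)$ on $\Gamma\times T$ has the sections
\[ a=x-t^2y,\qquad b=x(x-\xi),\qquad c=x^2(x-\xi)-t^2a. \]
They satisfy
\[ b^2-ac=t^2\delta,\qquad \delta:=x^2(x-\xi)(y-\xi/t^2)+a^2\in H^0(\sM^2). \]
At $t=0$, division by $x$ identifies $\sM$ with $\hol(2K)$. The sections $a,b,c$ become $1,x,x^2$, and $\delta$ becomes $xy+1\in H^0(4K)$. In particular $a$ and $c$ have no common zero.

The section $xy+1$ has one zero over each root of $x^8+x^3-1$. These eight roots are distinct: a multiple root would satisfy $x^5=-3/8$ and $x^3=8/5$, hence both $|x|<1$ and $|x|>1$. Since $\deg 4K=8$, all the zeros are simple. So
\[ \sW:=\{w^2=\delta\}\subset\sM \]
is a smooth projective family of curves of genus $7$.

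Put $Z_0=\Gamma\times\PP^1$. Define $\Phi:\sW\to Z_0\times T$ by the projection to $\Gamma\times T$ together with the morphism
\[ (u:v)=(b+tw:a)=(c:b-tw). \]
We have $tw=au/v-b$ where $v\neq0$, and $tw=b-cv/u$ where $u\ne0$. Hence $\Phi_t$ is an embedding for $t\ne0$. The map $\Phi_0$ is the double covering of the graph $X\cong\Gamma$ of $x$ with branch divisor $\{xy=-1\}$.

Suppose that $\Phi_0$ were normally induced. Eliminating the steps of degree one, we could write it as $w^2+a_1w+a_2=0$ with $a_1,a_2$ coming from $Z_0$. Its branch divisor $\{a_1^2=4a_2\}$ would then be cut out by an element of
\[ H^0(Z_0,\hol_{Z_0}(2X))=H^0(\Gamma,2K)\otimes H^0(\PP^1,\hol(2)). \]
Such an element restricts on $X$ to a polynomial in $x$, so its divisor is invariant under $y\mapsto-y$. The divisor $\{xy=-1\}$ is not invariant, a contradiction.

Multiplying $\sW$ and $Z_0$ by a fixed canonically polarized manifold gives such examples in every dimension $n\geq1$.
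\end{example}

The second shows that the existence of $\sL$ has to be assumed in (B1).

\begin{example}\label{quartic}
Let $X$ be a line on a smooth quartic surface $Z_0\subset\PP^3$, let $W_0=X$, and let $\sZ$ be the germ of a very general pencil of quartics through $Z_0$. By the Noether--Lefschetz theorem there are arbitrarily small $t$ for which $\operatorname{Pic}(Z_t)$ is generated by the hyperplane class $H$, with $H^2=4$. Since $X\cdot H=1$, the bundle $\hol_{Z_0}(X)$ does not extend to $\sZ$.
\end{example}

\end{document}
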